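\documentclass{article}
\title{Reconstruction of two-dimensional polyhedra and of intersection cohomology\\ from derived categories of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}

\theoremstyle{plain}
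\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Harr recently asked how much of a triangulable space is remembered by its derived category of sheaves once the tensor product is forgotten, and he treated graphs, surfaces and the $3$-sphere. We prove that this category determines every compact polyhedron of dimension at most two up to homeomorphism, whatever its singularities.

Harr also recovered the homology manifold locus from the category, and asked about the deeper strata of the canonical filtration of Goresky and MacPherson. Over a field of characteristic zero, we prove that every equivalence preserves the whole filtration, in every dimension and for every perversity. We deduce that intersection cohomology is a derived invariant of PL pseudomanifolds.
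\end{abstract}

\tableofcontents

\section{Introduction}

Write $\Sh(X;R)$ for the derived $\infty$-category of all sheaves of $R$-modules on a space $X$. Our first result is a topological counterpart of the reconstruction theorem of Bondal and Orlov \cite{BO}.

\begin{theorem}[Theorem \ref{thm:dim2} and Corollary \ref{cor:integral}]\label{intro:dim2}
Let $X$ be a compact polyhedron of dimension at most two and let $Y$ be a locally compact triangulable space. Each of the following conditions implies that $Y$ is homeomorphic to $X$.
\begin{enumerate}
\item There is an equivalence of $\infty$-categories $\Sh(X;\mathbb Z)\simeq\Sh(Y;\mathbb Z)$.
\item There is a $k$-linear equivalence $\Sh(X;k)\simeq\Sh(Y;k)$ for some field $k$ of characteristic zero.
\end{enumerate}
\end{theorem}

The equivalence is not assumed to respect tensor products, t-structures, supports or constructibility. The closest earlier work is the following.
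\begin{itemize}
\item With its symmetric monoidal structure, $\Sh(X;k)$ determines any sober space $X$, by Aoki \cite{Aoki}. Without that structure, the compact objects are still visible, and they are locally constant sheaves \cite{Harr25,Efimov}.
\item Harr \cite{Harr26} posed the reconstruction problem for triangulable spaces. His paper covers one-dimensional spaces, surfaces of finite type and $S^3$. He attributes the question about two-dimensional spaces to Krause.
\item In the same paper, Harr used the Serre functor to recover the sheaves supported on the homology manifold locus. This locus is the top stratum of the canonical filtration of Goresky and MacPherson \cite[\S4.2]{GM}. He asked whether the category also determines the other strata, with a view to intersection cohomology.
\end{itemize}

Theorem \ref{intro:dim2} settles the two-dimensional problem for compact polyhedra. Our second result answers the question about strata in characteristic zero.

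\begin{theorem}[Theorem \ref{thm:IH}]\label{intro:IH}
Let $X$ and $Y$ be compact PL pseudomanifolds, let $k$ be a field of characteristic zero, and let $\Phi\colon\Sh(X;k)\to\Sh(Y;k)$ be a $k$-linear equivalence. For every perversity $\bar p$, the functor $\Phi$ carries the sheaves supported on each stratum of the canonical $\bar p$-filtration of $X$ onto those supported on the corresponding stratum of $Y$. Moreover,
\[
\IH^*_{\bar p}(X;k)\cong\IH^*_{\bar p}(Y;k).
\]
\end{theorem}

Both theorems come from studying the functors $F\otimes-$ in place of the objects $F$. Call sheaves $F$ on $X$ and $F'$ on $Y$ \textbf{matched} if
\[
\Phi\circ(F\otimes-)\cong(F'\otimes-)\circ\Phi .
\]
As in \cite{BO} and \cite{Harr26}, we start from the invariance of the Serre functor, which says that the dualizing complexes are matched. Matched pairs are closed under tensor products, internal Homs, limits and colimits for formal reasons. The main work is to add two further operations.

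\begin{theorem}[Proposition \ref{prop:lc} and Theorem \ref{thm:trunc}]\label{intro:matched}
Let $F$ and $F'$ be matched constructible sheaves on compact polyhedra, with coefficients in a field $k$ of characteristic zero.
\begin{enumerate}
\item If $U$ and $U'$ are the largest open sets on which $F$ and $F'$ are locally constant, then $k_U$ and $k_{U'}$ are matched.
\item The truncations $\tau^{\le m}F$ and $\tau^{\le m}F'$ are matched for every $m$.
\end{enumerate}
\end{theorem}

For (i), we write $k_U$ as an inverse limit of tensor powers. For (ii), we show that a category of local systems closed under the formal operations above is automatically closed under truncation. That step uses the structure of cocommutative Hopf algebras in characteristic zero. We do not use the results of \cite{Harr26}.

\section{Preliminaries}

\begin{notation}
We fix a field $k$ of characteristic zero. For a locally compact Hausdorff space $X$, let $\Sh(X)$ be the stable $\infty$-category of $D(k)$-valued sheaves on $X$. Its objects are called sheaves. Functors are derived and $k$-linear, $\Hom$ is the mapping complex, and $\Hom^0$ is its zeroth cohomology. The dualizing complex is $\omega_X$. For a locally closed subset $i_A\colon A\hookrightarrow X$ we put $k_A=i_{A!}k$.
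\end{notation}

\begin{definition}\leavevmode
\begin{enumerate}
\item A \textbf{polyhedral space} is a locally closed union of open simplices of a finite simplicial complex. A \textbf{polyhedral subset} of it is again a locally closed union of open simplices.
\item A sheaf on a polyhedral space is \textbf{constructible} if it is constant on each open simplex and its stalks have finite-dimensional total cohomology.
\item For a constructible sheaf $F$, we write $\lc(F)$ for the largest open set on which $F$ is locally constant. It is a polyhedral subset, and it contains every maximal open simplex.
\end{enumerate}
\end{definition}

The sheaf $\omega_X$ is constructible. Constructibility is preserved by $\otimes$, $\sHom$ and truncation, and by $i_A^*$, $i_{A!}$ and $i_{A*}$ for polyhedral subsets $A$; see \cite[Chapter VIII]{KS}. We also use the following standard facts.

\begin{theorem}[{\cite{Volpe}, \cite[Appendix A]{HA}}]\label{thm:standard}
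Let $X$ be a locally compact Hausdorff space, with diagonal $\delta\colon X\to X\times X$.
\begin{enumerate}
\item The category $\Sh(X)$ is dualizable. The assignment $K\mapsto p_{1!}(K\otimes p_2^*-)$ identifies $\Sh(X\times X)$ with the category $\End(\Sh X)$ of colimit-preserving endofunctors. The functor $F\otimes-$ has kernel $\delta_*F$, and the categorical trace is $\tr(K)=\Gamma_c(X,\delta^*K)$.
\item If $X$ is a polyhedral space, the full subcategory $\Loc(X)\subset\Sh(X)$ of locally constant sheaves, with arbitrary stalks, is equivalent to $\Fun(\operatorname{Sing}X,D(k))$. It is closed under limits, colimits, $\otimes$ and $\sHom$, and on it these operations are computed stalkwise.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Cartier--Kostant--Milnor--Moore; see \cite[\S3]{Kostant}}]\label{thm:kostant}
Let $\sH$ be a cocommutative Hopf superalgebra over an algebraically closed field $\bar k$ of characteristic zero. Then $\sH=U(\mathfrak g)\rtimes\bar k[G]$, where $\mathfrak g$ is the Lie superalgebra of primitive elements and $G$ is the group of group-like elements.
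\end{theorem}

\begin{remark}\label{rem:PBW}
Suppose that $\sH$ is $\mathbb Z$-graded, with parity given by the degree. Then $\mathfrak g$ is graded. Every group-like element $g$ has degree zero, as one sees by comparing the highest and lowest components in $\Delta g=g\otimes g$. Hence
\[
\sH^-=U(\mathfrak g_{<0})\qquad\text{and}\qquad \sH^+=U(\mathfrak g_{\ge0})\rtimes\bar k[G]
\]
are Hopf subalgebras. By the Poincar\'e--Birkhoff--Witt theorem, multiplication $\sH^-\otimes\sH^+\to\sH$ is bijective. The algebra $\sH^+$ lies in degrees $\ge0$. The algebra $\sH^-$ lies in degrees $\le 0$, and its part of degree zero is $\bar k$.
\end{remark}

\section{Sheaves matched by an equivalence}

In this section $X$ and $Y$ are polyhedral spaces and $\Phi\colon\Sh(X)\to\Sh(Y)$ is an equivalence. Conjugation by $\Phi$ identifies the monoidal categories $\End(\Sh X)$ and $\End(\Sh Y)$.

\begin{definition}
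Using the monoidal functors $F\mapsto F\otimes-$ on both sides, define the category of \textbf{matched pairs}
\[
\cC_\Phi=\Sh(X)\times_{\End(\Sh X)}\Sh(Y).
\]
We write $F\sim F'$ if $(F,F')$ underlies an object of $\cC_\Phi$. Polyhedral subsets $A\subset X$ and $A'\subset Y$ are \textbf{matched} if $k_A\sim k_{A'}$.
\end{definition}

We begin with the formal properties.

\begin{lemma}\label{lem:formal}
The category $\cC_\Phi$ is presentable, stable and monoidal, and the following hold.
\begin{enumerate}
\item The projections to $\Sh(X)$ and $\Sh(Y)$ are monoidal and fully faithful, and they preserve limits and colimits.
\item Both projections preserve internal Homs, where $\sHom(F,-)$ means the right adjoint of $F\otimes-$.
\item We have $\omega_X\sim\omega_Y$.
\item If $F\sim F'$, then $\Gamma(X,F)\cong\Gamma(Y,F')$ and $\Gamma_c(X,F)\cong\Gamma_c(Y,F')$, naturally in the pair.
\end{enumerate}
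\end{lemma}

\begin{proof}
As $\delta$ is a closed embedding, $\delta_*$ is fully faithful and preserves limits and colimits. This gives the first assertion and (i).

On kernels, composition with $F\otimes-$ on the left is $p_1^*F\otimes-$. Its right adjoint sends $\delta_*G$ to
\[
\sHom(p_1^*F,\delta_*G)=\delta_*\sHom(F,G).
\]
So the internal Hom of $\Sh(X)$ is the restriction of that of $\End(\Sh X)$. The same holds for $Y$, and (ii) follows.

The right adjoint of $\tr=\Gamma_c\circ\delta^*$ sends $k$ to $\delta_*\omega_X$. Conjugation preserves the trace, which proves (iii). Finally, $\Gamma(X,F)=\Hom(k_X,F)$ and $\Gamma_c(X,F)=\tr(\delta_*F)$, which proves (iv).
\end{proof}

Thus $\cC_\Phi$ is the graph of an exact monoidal equivalence $\theta$ between full subcategories of $\Sh(X)$ and $\Sh(Y)$. We will not need $\theta$ to be symmetric monoidal.

\begin{lemma}\label{lem:subsets}\leavevmode
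\begin{enumerate}
\item If $A$ and $A'$ are matched, then $\Phi$ induces an equivalence $\Phi_A\colon\Sh(A)\to\Sh(A')$. Restriction gives a functor $\cC_\Phi\to\cC_{\Phi_A}$. Extension by zero and direct image give functors $\cC_{\Phi_A}\to\cC_\Phi$.
\item Let $U\subset X$ and $U'\subset Y$ be open polyhedral subsets with complements $Z$ and $Z'$. Then $U,U'$ are matched if and only if $Z,Z'$ are matched. In that case $\theta$ takes the triangle $k_U\to k_X\to k_Z$ to $k_{U'}\to k_Y\to k_{Z'}$.
\item The connected components of matched subsets are matched bijectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the functor $k_A\otimes-=i_{A!}i_A^*$ has essential image $i_{A!}\Sh(A)$. So $\Phi$ restricts to an equivalence $\Phi_A$ that commutes with extension by zero and with restriction. The remaining claims follow from Lemma \ref{lem:formal} and the formulas
\[
(i_A^*F)\otimes-=i_A^*(F\otimes i_{A!}-),\qquad (i_{A!}G)\otimes-=i_{A!}(G\otimes i_A^*-),\qquad i_{A*}G=\sHom(k_A,i_{A!}G).
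\]

For (ii), suppose that $k_U\sim k_{U'}$. Then $\theta$ takes $k_U\to k_X$ to a morphism $k_{U'}\to k_Y$ that becomes invertible after tensoring with $k_{U'}$. Such a morphism is the canonical one composed with an automorphism of $k_{U'}$. Taking cones gives the claim. The converse is proved in the same way, starting from $k_X\to k_Z$.

For (iii), the sheaves $k_B$, with $B$ a component of $A$, are the summands of $k_A$ given by the primitive idempotents of $\Hom^0(k_A,k_A)$.
\end{proof}

The next proposition is our source of matched subsets.

\begin{prop}\label{prop:lc}
If $F\sim F'$ and both sheaves are constructible, then $\lc(F)$ and $\lc(F')$ are matched.
\end{prop}

\begin{proof}
Put $U=\lc(F)$ and $Z=X\setminus U$. Let
\[
Q=\cofib\bigl(\sHom(F,k_X)\otimes F\to\sHom(F,F)\bigr),
\]
and let $\varphi\colon k_X\to Q$ be the image of $\id_F$. Let $\psi\colon I\to k_X$ be the fibre of $\varphi$. We claim that
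\begin{equation}\label{eq:limit}
k_U\cong\lim\bigl(\cdots\to I^{\otimes 3}\xrightarrow{\psi\otimes\id} I^{\otimes2}\xrightarrow{\psi\otimes\id} I\bigr).
\end{equation}
By Lemma \ref{lem:formal}, the right-hand side can be formed in $\cC_\Phi$, compatibly with both projections. So \eqref{eq:limit} for $F$ and for $F'$ proves the proposition.

On $U$ we have $Q=0$, so $\psi|_U$ is invertible. Suppose that $\varphi_x=0$ at some point $x$. Then near $x$ the identity of $F$ lifts to a section of $\sHom(F,k_X)\otimes F$, so $F$ is dualizable near $x$. The generization maps between stalks of constructible sheaves are monoidal natural transformations, and these are invertible on dualizable objects. Hence $x\in U$.

It follows that for $x\in Z$ the map $\varphi_x\colon k\to Q_x$ is nonzero. It is then a split monomorphism, so $\psi_x=0$. Since $I$ is constant on each open simplex, $\psi$ vanishes on each open simplex of $Z$.

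We conclude by the usual tensor-nilpotence argument. The skeleta of $Z$ give a filtration of $k_Z$ with at most $d=\dim X+1$ graded pieces, and $\psi$ becomes zero after tensoring with each piece. Therefore $\psi^{\otimes d}\otimes\id_{k_Z}=0$. In the triangle of towers
\[
I^{\otimes n}\otimes k_U\to I^{\otimes n}\to I^{\otimes n}\otimes k_Z,
\]
the first tower is constant with value $k_U$ and the last is pro-zero. This proves \eqref{eq:limit}.
\end{proof}

We now turn to truncation. The following statement involves only one space. We attach a Hopf algebra to the stalk functor, as in Tannakian theory, and show that it has no elements of negative homological degree.

\begin{prop}\label{prop:hopf}
Let $S$ be a connected polyhedral space. Let $\cD\subset\Loc(S)$ be a presentable stable full subcategory that contains $k_S$ and is closed under limits, colimits, $\otimes$ and $\sHom$. Then $\cD$ is closed under truncation.
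\end{prop}

\begin{proof}
In this proof we use homological degrees, $\pi_q=H^{-q}$. Fix $x\in S$. The stalk functor $\cD\to D(k)$ is conservative and preserves limits and colimits. It is therefore corepresented by a compact generator $H\in\cD$, with a universal element $1\in\pi_0H_x$. Put
\[
\sH=\pi_*H_x=\pi_*\Hom(H,H).
\]
This is a graded algebra under composition, and endomorphisms of $H$ act on it by left multiplication.

It suffices to prove that $\sH_q=0$ for $q<0$. Indeed, $\cD$ is then the category of modules over a connective algebra, and the stalk functor is the forgetful functor. So $\cD$ has a t-structure for which the stalk functor is t-exact. As $S$ is connected, the inclusion $\cD\subset\Loc(S)$ is then t-exact.

\smallskip\noindent\emph{Step 1: $\sH$ is a cocommutative graded Hopf algebra.}
A morphism from $H$ to an object of $\cD$ is determined up to homotopy by the image of $1$. Define $\Delta\colon H\to H\otimes H$ by $1\mapsto1\otimes1$, and $\epsilon\colon H\to k_S$ by $1\mapsto1$. Evaluation at $1$ shows that $\Delta$ is coassociative, cocommutative and counital up to homotopy. It also shows that, for $h\in\sH$ with $\Delta(h)=\sum h'\otimes h''$,
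\begin{equation}\label{eq:linear}
\Delta\circ h=\sum(h'\otimes h'')\circ\Delta
\end{equation}
as graded morphisms $H\to H\otimes H$. Hence $\sH$ is a cocommutative graded bialgebra.

For $G\in\cD$ we have $\sHom(H,G)\in\cD$, and so
\[
\Hom(H\otimes H,G)=\sHom(H,G)_x=\Hom_k(H_x,G_x)=\Hom(H\otimes_kH_x,G).
\]
This gives an isomorphism $H\otimes_kH_x\to H\otimes H$. On stalks it is $a\otimes b\mapsto\sum\pm\, a'\otimes ba''$, with the Koszul sign. The bijectivity of this map says that $\sH^{\mathrm{op}}$ is a Hopf algebra. Its antipode is an involution by cocommutativity, so $\sH$ is a Hopf algebra too.

The monodromy action of $\gamma\in\pi_1(S,x)$ on $\sH$ commutes with left multiplication, with $\Delta$ and with $\epsilon$. It is therefore right multiplication by the group-like element $\gamma(1)$.

\smallskip\noindent\emph{Step 2: a spectral sequence.}
Let $C_*(S;H)$ be the homology of $S$ with coefficients in $H$, that is, the colimit of $H$ over $\operatorname{Sing}S$. For $V\in D(k)$ the constant sheaf $V_S$ lies in $\cD$, so
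\[
\Hom_k(C_*(S;H),V)=\Hom(H,V_S)=V.
\]
Thus $C_*(S;H)=k$. The skeletal filtration of a finite CW model of $S$ gives a spectral sequence
\[
E^2_{p,q}=H_p(S;\sH_q)\Longrightarrow\pi_{p+q}C_*(S;H),\qquad d^r\colon E^r_{p,q}\to E^r_{p-r,\,q+r-1}.
\]
It has finitely many columns, so $E^r$ is one-dimensional for large $r$.

From the second page on, this spectral sequence is natural in the space and in the coefficients. Since $k$ is a field, the spectral sequence of $(S\times S,H\boxtimes H)$ is $E^r\otimes E^r$. This has two consequences. First, each $E^r$ is a left $\sH$-module, and $d^r$ is $\sH$-linear up to the Koszul sign. Second, the diagonal of $S$ and the morphism $\Delta$ give chain maps
\[
\Delta\colon E^r\to E^r\otimes E^r,
\]
with counits $\epsilon\colon E^r\to k$ supported in bidegree $(0,0)$. By \eqref{eq:linear}, we have $\Delta(he)=\Delta(h)\Delta(e)$ for $h\in\sH$ and $e\in E^r$.

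\smallskip\noindent\emph{Step 3: every page is free over $\sH^-$.}
Extend scalars in $\sH$ and in the spectral sequence to $\bar k$, and use the notation of Remark \ref{rem:PBW}. We construct bigraded subspaces $C^r\subset E^r$, for $r\ge2$, such that
\begin{enumerate}[label=(\alph*)]
\item $C^r$ lies in the rows $q\ge0$;
\item $\Delta(C^r)\subset C^r\otimes C^r$;
\item the action map $\sH^-\otimes C^r\to E^r$ is bijective.
\end{enumerate}
By Step 1, the monodromy acts on $\sH=\sH^-\otimes\sH^+$ through the second factor. So we may take $C^2=H_*(S;\sH^+)$. Given $C^r$, it is enough to prove that $d^rC^r\subset C^r$, because the homology $C^{r+1}$ of $(C^r,d^r)$ then satisfies (a), (b) and (c).

Let $c\in C^r$. The differential raises $q$, so by (a) and (b) the element
\[
\Delta(d^rc)=(d^r\otimes1+1\otimes d^r)\Delta(c)
\]
lies in $E^r_{*,\ge0}\otimes E^r$. Using (c), define $\rho\colon E^r\to\sH^-$ by $\rho(ub)=\epsilon(b)u$ for $u\in\sH^-$ and $b\in C^r$. This map sends row $q$ into $\sH^-_q$. Hence $(\rho\otimes1)\Delta(d^rc)$ has no component in $\sH^-_q\otimes E^r$ for $q<0$.

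Write $d^rc=\sum_iu_ic_i$, where the $u_i$ are distinct members of a homogeneous basis of $\sH^-$ and $0\ne c_i\in C^r$. Then
\[
(\rho\otimes1)\Delta(d^rc)=\sum_i\Delta(u_i)(1\otimes c_i).
\]
If $d^rc\neq0$, let $q$ be the least degree of any $u_i$. Since $\sH^-$ lies in degrees $\le0$ and $\sH^-_0=\bar k$, the component of this sum in $\sH^-_q\otimes E^r$ is
\[
\sum_{\deg u_i=q}u_i\otimes c_i\neq0 .
\]
Therefore $q=0$, which means that $d^rc\in C^r$.

For large $r$, the space $\sH^-\otimes C^r\cong E^r$ is one-dimensional. So $\sH^-=\bar k$, and $\sH=\sH^+$ lies in degrees $\ge0$.
\end{proof}

\begin{theorem}\label{thm:trunc}
Suppose that $F\sim F'$ and that both sheaves are constructible. For every $m$, there is a triangle in $\cC_\Phi$ whose projections are the truncation triangles
\[
\tau^{\le m}F\to F\to\tau^{>m}F\qquad\text{and}\qquad\tau^{\le m}F'\to F'\to\tau^{>m}F'.
\]
\end{theorem}

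\begin{proof}
Assume first that $F$ and $F'$ are locally constant. By Lemma \ref{lem:subsets}, we may assume that $X$ and $Y$ are connected. Consider the presentable category
\[
\cD=\Loc(X)\times_{\End(\Sh X)}\Loc(Y)\subset\cC_\Phi .
\]
By Theorem \ref{thm:standard}(ii) and Lemma \ref{lem:formal}, its images in $\Loc(X)$ and $\Loc(Y)$ satisfy the hypotheses of Proposition \ref{prop:hopf}. Each projection thus induces a t-structure on $\cD$, and we must show that the two agree.

A locally constant sheaf $G$ lies in cohomological degrees $\le0$ if and only if the map
\[
\bigoplus_{n\ge1}G^{\otimes n}[an]\longrightarrow\prod_{n\ge1}G^{\otimes n}[an]
\]
is invertible for every integer $a\ge1$. Indeed, if $G$ lies in degrees $\le0$, only finitely many terms contribute to each degree. If $H^a(G_x)\ne0$ for some $a\ge1$, every term contributes to degree zero. Both projections preserve and detect this condition, so the t-structures agree.

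For general $F$ and $F'$ we use induction on $\dim X$. By Proposition \ref{prop:lc}, the sets $\lc(F)$ and $\lc(F')$ are matched. So are their complements, which have smaller dimension. Let $j$ be the inclusion of $\lc(F)$ and let $i$ be the inclusion of its complement. The gluing construction for t-structures \cite[1.4.10]{BBD} gives
\[
F_1=\fib\bigl(F\to j_*\tau^{>m}j^*F\bigr),\qquad\tau^{\le m}F=\fib\bigl(F_1\to i_*\tau^{>m}i^*F_1\bigr).
\]
The truncation of $j^*F$ is covered by the locally constant case, and that of $i^*F_1$ by the induction hypothesis. By Lemma \ref{lem:subsets}, the whole construction lifts to $\cC_\Phi$ and projects to the same construction for $F'$.
\end{proof}

On a component $B$ of an open polyhedral subset of $\lc(\omega_X)$, the sheaf $\omega_X$ has rank one and lies in degree $-\dim B$. This is seen by restricting it to the maximal open simplices in $B$. Proposition \ref{prop:lc}, Lemma \ref{lem:subsets} and Theorem \ref{thm:trunc} therefore give the following.

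\begin{corollary}\label{cor:strata}
If $F\sim F'$ and both sheaves are constructible, then the components of $\lc(\omega_X\oplus F)$ and of $\lc(\omega_Y\oplus F')$ are matched by a bijection that preserves dimension. In particular, $\dim X=\dim Y$. \qed
\end{corollary}

\section{Reconstruction of two-dimensional polyhedra}

We first describe a two-dimensional polyhedron by data to which the previous section applies.

\begin{construction}\label{con:dim2}
Let $X$ be a finite simplicial complex of dimension at most two.
\begin{enumerate}
\item Let $X_2$ be the union of the two-dimensional components of $\lc(\omega_X)$. This is the set of points with a neighbourhood homeomorphic to $\mathbb R^2$. Indeed, the local homology forces each $1$-simplex in $X_2$ to lie in exactly two triangles, and then it forces the link of each vertex in $X_2$ to be a single circle. The components of $X_2$ are the \textbf{faces}. The complement $Z=X\setminus X_2$ is a finite graph.

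\item Let $X_1\subset Z$ be the union of the one-dimensional components of $\lc\bigl(\omega_Z\oplus(i_{X_2*}k)|_Z\bigr)$. Its components are the \textbf{edges}. Each is an open interval or a circle. The points of the finite set $X_0=Z\setminus X_1$ are the \textbf{vertices}.

\item Take the disjoint union of the closed triangles of $X$, and glue along those $1$-simplices that lie in exactly two triangles. The result is a compact surface $N$, possibly with boundary, with a finite-to-one map $\nu\colon N\to X$. This map is a homeomorphism over $X_2$. The set $\nu^{-1}(Z)$ is the union of $\partial N$ and finitely many interior points. The space $X$ is obtained by attaching $N$ to $Z$ along $\nu^{-1}(Z)$. The components $N_f$ of $N$ correspond to the faces $f$.

\item The components of $\nu^{-1}(X_1)$ are the \textbf{sheets}, and the points of $\nu^{-1}(X_0)$ are the \textbf{corners}.
\end{enumerate}
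\end{construction}

\begin{lemma}\label{lem:book}
The map $\nu^{-1}(X_1)\to X_1$ is a finite covering, possibly empty over some edges. For each face $f$, we have $\nu_*k_{N_f}=\tau^{\le0}\sHom(k_f,k_f)$ as sheaves of algebras.
\end{lemma}

\begin{proof}
Let $x\in X_1$. Near $x$ the graph $Z$ is an arc, so the link of $x$ in $X$ has exactly two points $p,q$ of valence different from two. The link thus consists of $p$ and $q$, some arcs from $p$ to $q$, some loops at $p$ or $q$, and some disjoint circles.

The degree zero stalk of $i_{X_2*}k$ at $x$ has one basis vector for each arc, loop and circle. Generization in the direction of $p$ kills the vectors of the circles and of the loops at $q$. This map is injective by the definition of $X_1$, so there are no circles and no loops at $q$. By symmetry there are no loops at $p$. Hence near $x$ the space $X$ is a union of half-planes along a common line, which proves the first claim.

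For the second claim, $\sHom(k_f,k_f)=i_{f*}k$. Every point of $N_f$ has arbitrarily small neighbourhoods that meet $f$ in a nonempty connected set. So the zeroth cohomology sheaf of $i_{f*}k$ is $\nu_*k_{N_f}$.
\end{proof}

\begin{theorem}\label{thm:dim2}
Let $X$ and $Y$ be compact polyhedra with $\dim X\le2$. If there is a $k$-linear equivalence $\Phi\colon\Sh(X)\to\Sh(Y)$, then $X$ and $Y$ are homeomorphic.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:strata}, $\dim Y\le2$. We apply Construction \ref{con:dim2} to both spaces, and use primes for the data attached to $Y$.

\smallskip\noindent\emph{Step 1: the pieces correspond.}
Apply Corollary \ref{cor:strata} first to $\Phi$ and then to $\Phi_Z$. Together with Lemma \ref{lem:subsets}, this matches the faces, edges and vertices by bijections $f\mapsto f'$, $e\mapsto e'$ and $v\mapsto v'$.

Put $\cA_f=\nu_*k_{N_f}$ and $\cA=\bigoplus_f\cA_f$. By Lemma \ref{lem:formal}, $\theta$ takes the algebra $\sHom(k_f,k_f)$ to the algebra $\sHom(k_{f'},k_{f'})$. These complexes lie in degrees $\ge0$, so their units and products lift uniquely to their truncations $\tau^{\le0}$. Theorem \ref{thm:trunc} and Lemma \ref{lem:book} now give $\theta(\cA_f)\cong\cA'_{f'}$ as algebras.

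There are decompositions of $\cA$-modules
\[
k_{X_1}\otimes\cA=\bigoplus_{\text{sheets }\sigma}\nu_!k_\sigma,\qquad k_{X_0}\otimes\cA=\bigoplus_{\text{corners }c}\nu_!k_c .
\]
They are given by the primitive idempotents in the rings of $\cA$-linear endomorphisms, which are $H^0(\nu^{-1}X_1;k)$ and $H^0(\nu^{-1}X_0;k)$. So $\theta$ gives bijections $\sigma\mapsto\sigma'$ and $c\mapsto c'$. These respect the edge or vertex lying below, and the surface $N_f$ that contains the sheet or corner.

Let $d_\sigma$ be the degree of a sheet $\sigma$ over its edge. Then
\[
d_\sigma=\dim\Hom^0(\nu_!k_\sigma,\nu_!k_\sigma).
\]
Over an interval both sides equal one. Over a circle the local system is the regular representation of $\mathbb Z/d_\sigma$. Hence $d_\sigma=d_{\sigma'}$.

Finally, $H^*(X,\cA_f)=H^*(N_f;k)$, and $H^2(X,k_f)=H^2_c(f;k)$ is nonzero exactly when $f$ is orientable. So $N_f$ and $N'_{f'}$ have the same Euler characteristic, and one is orientable if and only if the other is.

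\smallskip\noindent\emph{Step 2: orientations.}
Orient every edge and every orientable face of $X$, and give each sheet the orientation of its edge. We obtain generators $[e]\in H^1_c(e)$, $[\sigma]\in H^1_c(\sigma)$ and $[f]\in H^2_c(f)$.

Choose a subset $P\subset k^\times$ that contains $1$ and exactly one of $\pm\lambda$ for each $\lambda\in k^\times$. Orient the edges and orientable faces of $Y$ so that the isomorphisms of Lemma \ref{lem:formal}(iv) satisfy
\[
\theta[e]=\lambda_e[e'],\qquad\theta[f]=\mu_f[f'],\qquad\lambda_e,\mu_f\in P.
\]
If $\sigma$ lies over $e$, the unit $k_e\to\nu_!k_\sigma$ sends $[e]$ to $d_\sigma[\sigma]$. Since $d_\sigma=d_{\sigma'}$ is nonzero in $k$, we get $\theta[\sigma]=\lambda_e[\sigma']$.

Suppose that $\sigma$ lies in an orientable surface $N_f$. Put $\eta_\sigma=1$ if $\sigma$ has the boundary orientation, and $\eta_\sigma=-1$ otherwise. The triangle $k_f\to\cA_f\to k_Z\otimes\cA_f$ gives a map
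\[
H^1_c(\sigma)\to H^1(X,k_Z\otimes\cA_f)\to H^2_c(f),\qquad[\sigma]\mapsto\eta_\sigma[f].
\]
This map commutes with $\theta$, so $\eta_\sigma\mu_f=\eta_{\sigma'}\lambda_e$. Since $\lambda_e$ and $\mu_f$ both lie in $P$, they are equal, and
\begin{equation}\label{eq:signs}
\eta_\sigma=\eta_{\sigma'}.
\end{equation}

\smallskip\noindent\emph{Step 3: incidences.}
The equivalence $\theta$ preserves the connecting morphism
\[
\partial\colon k_{X_0}\otimes\cA\to k_{X_1}\otimes\cA[1].
\]
Its component $\nu_!k_c\to\nu_!k_\sigma[1]$ is nonzero exactly when $c$ lies in the closure of $\sigma$. So the endpoints of $\sigma$ correspond to the endpoints of $\sigma'$. In particular, $\sigma$ is a circle if and only if $\sigma'$ is.

Suppose that $\sigma$ has two distinct endpoints. On cohomology,
\[
\partial(1_c)=\sum_\sigma a(c,\sigma)[\sigma],
\]
where $a(c,\sigma)=1$ if $c$ is the terminal point of $\sigma$ and $a(c,\sigma)=-1$ if it is the initial point. Since $\theta$ preserves units, $\theta(1_c)=1_{c'}$. Therefore $a(c',\sigma')=\lambda_e\,a(c,\sigma)$. This forces $\lambda_e=\pm1$, and so $\lambda_e=1$ by the choice of $P$. Thus initial points correspond to initial points, and terminal points to terminal points.

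The same argument with $k_X$ in place of $\cA$ applies to the edges and vertices.

\smallskip\noindent\emph{Step 4: the homeomorphism.}
Choose orientation-preserving homeomorphisms $e\to e'$. By Step 3, they combine with the bijection of vertices to give a homeomorphism $h\colon Z\to Z'$. Connected coverings of an interval or a circle are classified by their degree, so $h$ lifts to homeomorphisms $\sigma\to\sigma'$. By Step 3 again, these combine with the bijection of corners to give a homeomorphism
\[
\tilde h\colon\nu^{-1}(Z)\to\nu'^{-1}(Z')
\]
over $h$.

For each face $f$, the map $\tilde h$ restricts to a homeomorphism $\partial N_f\to\partial N'_{f'}$ and to a bijection between finite sets of interior points. If $f$ is orientable, it preserves the boundary orientation by \eqref{eq:signs}. By Step 1 and the classification of compact surfaces, it extends to a homeomorphism $N_f\to N'_{f'}$. No condition on orientations is needed in the non-orientable case, because a boundary circle can be reversed by sliding it along a one-sided loop.

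These homeomorphisms and $h$ glue to a homeomorphism from $X=Z\cup_\nu N$ to $Y=Z'\cup_{\nu'}N'$.
\end{proof}

It remains to pass to the hypotheses of Theorem \ref{intro:dim2}.

\begin{corollary}\label{cor:integral}
Let $X$ be a compact polyhedron of dimension at most two and let $Y$ be locally compact and triangulable. Suppose that $\Sh(X;k)\simeq\Sh(Y;k)$ as $k$-linear categories, or that $\Sh(X;\mathbb Z)\simeq\Sh(Y;\mathbb Z)$ as $\infty$-categories. Then $X$ and $Y$ are homeomorphic.
\end{corollary}

\begin{proof}
The category $\Sh(X;\mathbb Q)$ is the full subcategory of $\Sh(X;\mathbb Z)$ on which all nonzero integers act invertibly. An equivalence of the second kind therefore restricts to rational sheaves. The restriction is automatically $\mathbb Q$-linear, because $D(\mathbb Q)$ is a smashing localization of spectra. So it suffices to treat the first case.

By Theorem \ref{thm:standard}(i), the degree zero endomorphisms of the identity functor of $\Sh(Y)$ form the ring $H^0(Y;k)$. Comparing idempotents shows that $Y$ has finitely many components. It also shows that the category of sheaves on each of them is equivalent to that on a component of $X$, and so has a nonzero compact object. Compact objects are locally constant with compact support, by \cite[Theorem 2.6]{Harr25} and \cite[Proposition 6.15]{Efimov}. Hence $Y$ is compact, and Theorem \ref{thm:dim2} applies.
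\end{proof}

\begin{remark}
Rational sheaves thus separate many spaces with the rational cohomology of a point. Examples are the disc, the dunce hat, Bing's house, and the spaces obtained by attaching a disc to a circle along a covering of degree $m\geq 2$.
\end{remark}

\section{Derived invariance of intersection cohomology}

In this section a \textbf{pseudomanifold} is a polyhedral space of pure dimension $n$ that is a manifold outside a closed polyhedral subset of dimension at most $n-2$. It need not be compact, so equidimensional complex algebraic varieties are included. Fix a perversity $\bar p$ in the sense of \cite{GM}. Thus $\bar p(2)=0$ and $\bar p(c)\le\bar p(c+1)\le\bar p(c)+1$. We normalize the intersection complex $\IC_{\bar p}(X)$ to be $k$, in degree zero, on the manifold locus.

\begin{construction}[{\cite[\S4.2]{GM}}]\label{con:GM}
Let $X$ be a pseudomanifold of dimension $n$. Put $U_2=\lc(\omega_X)$, and let $P_2$ be the constant sheaf $k$ on $U_2$. Suppose that an open set $j_c\colon U_c\hookrightarrow X$ and a sheaf $P_c$ on $U_c$ have been defined, and put $Z_c=X\setminus U_c$. Let $V_c$ be the union of the $(n-c)$-dimensional components of
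\[
\lc\bigl(\omega_{Z_c}\oplus(j_{c*}P_c)|_{Z_c}\bigr)\subset Z_c,
\]
and set
\[
U_{c+1}=U_c\cup V_c,\qquad P_{c+1}=\tau^{\le\bar p(c)}\bigl((j_{c*}P_c)|_{U_{c+1}}\bigr).
\]
We have $\dim Z_c\le n-c$, so $U_c=X$ for $c>n$. The sets $U_2,V_2,\dots,V_n$ are the strata of the \textbf{canonical $\bar p$-filtration}. In their proof of topological invariance, Goresky and MacPherson show that the final sheaf $P_c$ is $\IC_{\bar p}(X)$ \cite[\S4]{GM}.
\end{construction}

\begin{theorem}\label{thm:IH}
Let $X$ and $Y$ be pseudomanifolds and let $\Phi\colon\Sh(X)\to\Sh(Y)$ be a $k$-linear equivalence. For every perversity $\bar p$, the following hold.
\begin{enumerate}
\item Corresponding strata of the canonical $\bar p$-filtrations are matched. In particular, $\Phi$ identifies the subcategories of sheaves extended by zero from them.
\item We have $\IC_{\bar p}(X)\sim\IC_{\bar p}(Y)$.
\item There are isomorphisms $\IH^*_{\bar p}(X;k)\cong\IH^*_{\bar p}(Y;k)$, with and without compact supports.
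\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:strata}, $X$ and $Y$ have the same dimension $n$. We use primes for the terms of Construction \ref{con:GM} on $Y$. We show by induction on $c$ that $U_c$ and $U_c'$ are matched, and that $P_c\sim P_c'$ with respect to $\Phi_{U_c}$. For $c=2$ this follows from Lemma \ref{lem:formal}(iii) and Proposition \ref{prop:lc}.

Assume the statement for $c$. By Lemma \ref{lem:subsets}, the sets $Z_c$ and $Z_c'$ are matched, and $j_{c*}P_c\sim j'_{c*}P_c'$. The restrictions of these sheaves to $Z_c$ and $Z_c'$ are matched as well. Corollary \ref{cor:strata}, applied to $\Phi_{Z_c}$, shows that $V_c$ and $V_c'$ are matched. Taking complements, first in $Z_c$ and then in $X$, we find that $U_{c+1}$ and $U'_{c+1}$ are matched. Now restrict $j_{c*}P_c$ and $j'_{c*}P'_c$ to these open sets and apply Theorem \ref{thm:trunc}. This gives $P_{c+1}\sim P'_{c+1}$.

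This proves (i) and (ii). Part (iii) follows from (ii) and Lemma \ref{lem:formal}(iv).
\end{proof}

Lemmas \ref{lem:formal} and \ref{lem:subsets} and Proposition \ref{prop:lc} hold over every field, with the same proofs. The proof of Theorem \ref{thm:IH} uses characteristic zero only through Theorem \ref{thm:kostant}. The proof of Theorem \ref{thm:dim2} also relies on the classification of surfaces by cohomological data, which has no analogue in dimension three. This leaves two questions that we do not settle.

\begin{question}
Does Proposition \ref{prop:hopf} hold over fields of positive characteristic? Is every compact polyhedron $X$ of dimension three determined by $\Sh(X;\mathbb Z)$?
\end{question}

\end{document}
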